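\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wc}{\hat{\mathcal{C}}}
\newcommand{\SC}{\mathcal{S}_{\mathcal{C}}}
\newcommand{\Bs}{B^{\star}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fam}{\mathfrak{F}}
\newcommand{\pat}{\preccurlyeq}

\title{Combinatorial specifications of optimal size for permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassino, Bouvel, Pierrot, Pivoteau and Rossin gave an algorithm that computes a combinatorial specification for any permutation class with finitely many simple permutations. It produces at most $3^{t^2}$ equations, where $t$ is the total size of the basis. This article determines how many equations are really needed. We give an algorithm that produces at most $4^t$ equations of the same form, and we show that $4$ cannot be lowered. If the simple permutations have size at most $\ell$, the worst-case number of equations is $2^{\Theta(t\lambda\log(2/\lambda))}$ with $\lambda=\min\{1,\ell^{3/2}\log\ell/\log t\}$, uniformly in $\ell$. For fixed $\ell$, the algorithm runs in time $2^{O(t\log\log t/\log t)}$. This is optimal among all specifications, whatever decomposition they use: we construct classes of separable permutations whose generating functions have algebraic degree $2^{2^{\Omega(t\log\log t/\log t)}}$.
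\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A combinatorial specification is an unambiguous recursive description of a family of objects. It gives equations for the generating function of the family, and it can be turned into a uniform random sampler. For permutation classes, the substitution decomposition is a general source of such descriptions. It was used in~\cite{AA05,BHV08} to prove that classes with finitely many simple permutations have algebraic generating functions. The main theorem of~\cite{BBPPR17} provides an algorithm that computes a specification for every such class.

The cost of using a specification depends on its size, and~\cite{BBPPR17} leaves a wide gap between the upper and lower bounds on the size of its output. Our goal is to find the right order of magnitude. We describe a new algorithm, with the same input and the same kind of output, and we prove that its number of equations is optimal in the worst case, up to a constant factor in the exponent.

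Section~\ref{sec:background} collects definitions and standard facts. Section~\ref{sec:results} states the results and compares them with earlier work. The algorithm is described in Section~\ref{sec:algo}. Section~\ref{sec:lower} proves lower bounds for specifications that follow the substitution decomposition, and Section~\ref{sec:degree} proves a lower bound for arbitrary specifications.

\section{Background on permutations and specifications}\label{sec:background}

Logarithms are in base $2$, and $[n]=[1..n]$.

\subsection{Patterns, classes and substitution}

We write $\gamma\pat\sigma$ when $\gamma$ is a pattern of $\sigma$. A \emph{class} is a set $\C$ of non-empty permutations closed under taking non-empty patterns. Its \emph{basis} $B$ is the set of minimal permutations outside $\C$, and we write $\C=Av(B)$. The \emph{total size} of $B$ is $\sum_{\beta\in B}|\beta|$. We set $\iota_n=12\dots n$, which is empty for $n=0$. We identify a permutation with its diagram, and use compass directions to compare points.

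An \emph{interval} of $\gamma$ is a set of entries with consecutive positions and consecutive values. The pattern that it forms is a \emph{normalized block} of $\gamma$. A permutation is \emph{simple} if it has size at least $4$ and its only non-empty intervals are the singletons and the whole. The \emph{substitution} $\pi[\sigma_1,\dots,\sigma_n]$ is obtained by inflating the $x$-th entry of $\pi$ into a copy of $\sigma_x$, called the $x$-th \emph{block}. We write $\sigma\oplus\sigma'=12[\sigma,\sigma']$ and $\sigma\ominus\sigma'=21[\sigma,\sigma']$. The permutations built from $1$ by these two operations are \emph{separable}. They are the permutations with no simple pattern.

Every $\gamma$ of size at least $2$ can be written uniquely in one of three forms~\cite{AA05}:
\begin{itemize}
\item $\tau[\gamma_1,\dots,\gamma_d]$ with $\tau$ simple;
\item $\gamma_1\oplus\dots\oplus\gamma_d$ with $d\ge2$ and all $\gamma_i$ $\oplus$-indecomposable;
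\item $\gamma_1\ominus\dots\ominus\gamma_d$ with $d\ge2$ and all $\gamma_i$ $\ominus$-indecomposable.
\end{itemize}
The $\gamma_i$ are the \emph{children} of $\gamma$, also called \emph{components} in the last two cases. Iterating gives the \emph{decomposition tree}, whose internal nodes are \emph{prime} (first case) or \emph{linear}. Linear nodes have arbitrary arity in this article. A proper interval of $\gamma$ either lies inside one child or, in the linear case, is a union of consecutive children.

In an occurrence of $\gamma$ in $\pi[\sigma_1,\dots,\sigma_n]$, the entries that fall into a given block form an interval of $\gamma$. The next lemma follows at once.

\begin{lem}\label{lem:occ}
Let $\sigma=\pi[\sigma_1,\dots,\sigma_n]$.
\begin{enumerate}
\item We have $\gamma\pat\sigma$ if and only if $\gamma=\pi[\gamma_1,\dots,\gamma_n]$, where each $\gamma_x$ is empty or is a normalized block of $\gamma$ contained in $\sigma_x$.
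\item Suppose that $\gamma$ has a prime root $\tau$. If an occurrence of $\gamma$ is not inside one block, then no block meets two children of $\gamma$, and therefore $\tau\pat\pi$.
\item In an occurrence of a sum of $\oplus$-indecomposable components, call a component \emph{spread} if it meets at least two blocks. A block that meets a spread component meets no other component. The same holds for $\ominus$.
\end{enumerate}
\end{lem}

We denote by $\SC$ the set of simple permutations of $\C$, by $\Bs$ the set of non-simple elements of its basis, and by $\wc$ the class of permutations all of whose simple patterns are in $\SC$. Then $\C$ is the set of members of $\wc$ avoiding $\Bs$. Moreover $\Bs\subseteq\wc$, since the proper patterns of a basis element are in $\C$. For a set $\D$ of permutations, $\D^+$ and $\D^-$ denote the sets of its $\oplus$-indecomposable and $\ominus$-indecomposable members. Following~\cite{BBPPR17}, a \emph{restriction} is the set of members of $\wc$, $\wc^+$ or $\wc^-$ that avoid some given patterns and contain some others.

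We use the following known results on simple permutations. An \emph{alternation} is a permutation in which all odd values lie to the left of all even values, or a symmetry of such a permutation. An \emph{oscillation} is a simple pattern of the sequence $4,1,6,3,8,5,\dots$, or the reverse of one.

\begin{theo}\label{thm:known}\leavevmode
\begin{enumerate}
\item \cite{AA05} A class with finitely many simple permutations has a finite basis and an algebraic generating function.
\item \cite{AAK03} The proportion of simple permutations among those of size $n$ tends to $e^{-2}$.
\item \cite{ST93} A simple permutation of size $n\ge6$ contains one of size $n-1$ or $n-2$.
\item \cite{BRV08} For each $k\ge4$, every large enough simple permutation contains an alternation or an oscillation of size $k$.
\end{enumerate}
\end{theo}

\subsection{Specifications and their size}

A \emph{specification}~\cite{FS09} is a finite system of equations that defines combinatorial classes from objects of size $0$ and $1$ by disjoint unions and Cartesian products, with finitely many objects of each size. (The sequence constructor can be expressed with one more equation.) Its \emph{size} is the number of binary unions and products in it. It is a specification \emph{of $\C$} if one of its classes is in size-preserving bijection with $\C$.

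\begin{defi}\label{def:subst}
A \emph{substitution specification} of $\C$ is a finite family of sets of permutations, including $\C$, with one identity
\[
\D_0=1_{\D_0}\uplus\biguplus\pi[\D_1,\dots,\D_n]
\]
for each set $\D_0$ of the family. Here $1_{\D_0}=\D_0\cap\{1\}$, each $\pi$ is $12$, $21$ or simple, the $\D_x$ belong to the family, and the right-hand side produces each member of $\D_0$ exactly once.
\end{defi}

The specifications of~\cite{BBPPR17} have this form, with restrictions as sets. Our lower bounds allow arbitrary sets.

The \emph{degree} of an algebraic series is its degree over $\mathbb{Q}(z)$. It bounds the size of specifications from below, by the argument that Strassen used for arithmetic circuits~\cite{Str73}.

\begin{lem}\label{lem:bezout}
If $\C$ has a specification of size $s$, its generating function has degree at most $2^s$. If $\C$ is a class of separable permutations and has a substitution specification with $N$ equations, this degree is at most $2^N$.
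\end{lem}

\begin{proof}
Delete the empty classes, and then the classes on which $\C$ does not depend. The generating functions satisfy a polynomial system $Y=H(z,Y)$. At $z=0$, the non-negative matrix $J=\frac{\partial H}{\partial Y}(z,Y(z))$ is nilpotent. Otherwise some class could be inserted into itself without changing sizes, which would give infinitely many objects of one size. Hence $\det(I-J)\neq0$. So $Y(z)$ is a non-singular solution, it is algebraic, and all its conjugates over $\mathbb{Q}(z)$ are non-singular solutions. By B\'ezout's theorem, their number is at most the product of the degrees of the equations in $Y$.

In the first case, give each product its own unknown: at most $s$ equations are quadratic and the others are linear. In the second case only the roots $12$ and $21$ remain, so every equation is at most quadratic.
\end{proof}

\section{Results and relation to earlier work}\label{sec:results}

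\subsection{Statement of the results}

For $\ell\ge2$, let $\Fam(t,\ell)$ be the family of non-empty classes whose basis has total size at most $t$ and whose simple permutations have size at most $\ell$. Thus $\Fam(t,2)$ consists of classes of separable permutations. Set
\[
\lambda=\lambda(t,\ell)=\min\Big\{1,\ \frac{\ell^{3/2}\log\ell}{\log t}\Big\}.
\]

\begin{theo}\label{thm:main}
The following statements hold for all large enough $t$ and all $\ell\ge2$, with absolute implied constants.
\begin{enumerate}
\item[(a)] Given the basis and the simple permutations of a class in $\Fam(t,\ell)$, an algorithm computes a substitution specification with at most
\[
\min\big\{4^t,\ 2^{O(t\lambda\log(2/\lambda))}\big\}
\]
equations. All its sets are restrictions defined by normalized blocks of elements of $\Bs$.
\item[(b)] For some class in $\Fam(t,\ell)$, every substitution specification has $2^{\Omega(t\lambda\log(2/\lambda))}$ equations.
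\item[(c)] For some class with finitely many simple permutations and a basis of total size at most $t$, every substitution specification has at least $4^{t-O(t^{2/3})}$ equations.
\end{enumerate}
\end{theo}

In particular, the worst-case number of equations is $2^{o(t)}$ exactly when $\ell=o\big((\log t/\log\log t)^{2/3}\big)$. For fixed $\ell$, the optimality is no longer tied to the substitution decomposition.

\begin{theo}\label{thm:fixed}
Fix $\ell\ge2$ and let $T=t\log\log t/\log t$. On $\Fam(t,\ell)$, the algorithm runs in time $2^{O(T)}$, and so its output has size $2^{O(T)}$. The largest degree of the generating function of a class in $\Fam(t,\ell)$ is $2^{2^{\Theta(T)}}$. Consequently, some class in $\Fam(t,\ell)$ only has specifications of size $2^{\Omega(T)}$.
\end{theo}

\subsection{Comparison with \cite{BHV08,BBPPR17}}

Section~6.5 of~\cite{BBPPR17} bounds the number of equations produced by the algorithm of that article by $3^{t^2}$, and asks for a better bound. It also gives inputs on which that algorithm produces $2^{\Omega(t(\log\log t/\log t)^2)}$ equations. This lower bound says nothing about other specifications of the same classes. Further work has extended the range of classes that can be enumerated or specified, see for instance~\cite{ARV15,BS19,Bra23,CC26}. We know of no improvement of the two bounds above, and of no earlier superpolynomial lower bound valid for all specifications of a class with finitely many simple permutations.

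The bound $4^t$ is the easy part of our work. It comes from the method of query-complete sets of~\cite{BHV08}, applied to normalized blocks as in~\cite{BBPPR17}, together with a count of antichains. That method records every block contained in a permutation, and it is exponential even for separable permutations (Example~\ref{ex:profiles}). To do better, we record only the few facts that the surrounding permutation can use. We match the components of a sum greedily, a classical device that appears in~\cite{AAV11} for permutations and in~\cite{KM95} for ordered trees. The new point is that $O(\ell^{3/2})$ starting positions per node of the basis suffice, and that this number does not grow along the recursion.

Section~\ref{sec:lower} uses the fooling set technique of automata theory~\cite{Bir92}. Its main construction passes information along a staircase, an idea found in hardness proofs for pattern matching such as~\cite{JK17}.

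\subsection{Remaining questions}

We do not determine the constants in the exponents, except in Theorem~\ref{thm:main}(c). When $\ell$ is unbounded, Theorem~\ref{thm:main} concerns the number of equations, which is the measure used in~\cite{BBPPR17}. One equation may then have many terms, and we leave the optimal total size open in that regime.

\section{An algorithm computing a small specification}\label{sec:algo}

This section proves Theorem~\ref{thm:main}(a) and the running time in Theorem~\ref{thm:fixed}. We fix $\C\in\Fam(t,\ell)$, and call \emph{root} any element of $\{12,21\}\cup\SC$.

\subsection{A first specification, with at most $4^t$ equations}\label{ssec:first}

Both of our constructions produce a finite family of subsets $\D_q$ of $\wc$, together with sets $\mathcal{T}(q,\pi)$ of tuples of indices, satisfying two conditions.
\begin{enumerate}
\item[(S1)] For each $q$ and each root $\pi$ of size $n$, the products $\D_{q_1}\times\dots\times\D_{q_n}$ for $(q_1,\dots,q_n)\in\mathcal{T}(q,\pi)$ are disjoint. Their union is $\{(\sigma_1,\dots,\sigma_n)\in\wc^n:\pi[\sigma_1,\dots,\sigma_n]\in\D_q\}$.
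\item[(S2)] The class $\C$ is a disjoint union of sets $\D_q$.
\end{enumerate}
By uniqueness of the decomposition,
\[
\D_q=1_{\D_q}\uplus\biguplus_{\mathcal{T}(q,12)}12[\D_{q_1}^+,\D_{q_2}]\uplus\biguplus_{\mathcal{T}(q,21)}21[\D_{q_1}^-,\D_{q_2}]\uplus\biguplus_{\pi\in\SC}\ \biguplus_{\mathcal{T}(q,\pi)}\pi[\D_{q_1},\dots,\D_{q_n}].
\]
Omitting the terms with root $12$ (resp.\ $21$) gives an equation for $\D_q^+$ (resp.\ $\D_q^-$). By (S2), a union of right-hand sides gives an equation for $\C$. So $M$ indices yield a substitution specification with $3M+1$ equations. Some sets may be empty. They are the unproductive symbols of the system, and can be deleted in polynomial time.

\begin{prop}\label{prop:four}
One can compute a substitution specification of $\C$ with at most $4^t$ equations, whose sets are restrictions defined by normalized blocks of elements of $\Bs$.
\end{prop}

\begin{proof}
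The \emph{profile} of $\sigma$ records, for each $\beta\in\Bs$, the intervals of $\beta$ of size at least $2$ whose pattern is contained in $\sigma$. This family is closed downwards, so it is determined by its maximal members. As no two of these are nested, they are determined by the set of their left ends and the set of their right ends. This leaves at most $4^{|\beta|-1}$ candidates for $\beta$, and at most $4^{t-1}$ candidate profiles.

Let $\D_q$ be the set of members of $\wc$ with profile $q$. By Lemma~\ref{lem:occ}(1), the profile of a substitution is computable from the profiles of its blocks. This gives (S1), and (S2) is clear. Finally, $3\cdot4^{t-1}+1\le4^t$.
\end{proof}

\begin{example}\label{ex:profiles}
Let $\C=Av(2413,3142,\iota_n\oplus21\oplus\iota_n)$. Given a downset $Y$ of $[n]^2$, consider the skew sum of the permutations $\iota_a\oplus21\oplus\iota_b$ with $(a,b)\in Y$. For $(a,b)\in[n]^2$, it contains $\iota_a\oplus21\oplus\iota_b$ exactly when $(a,b)\in Y$. So the members of $\C$, which are all separable, have $2^{t-o(t)}$ distinct profiles.
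\end{example}

\subsection{Greedy matching in a substitution}

From now on, \emph{node} means a node of the decomposition tree of an element of $\Bs$. A node $v$ has $d_v$ children and represents a pattern $\beta_v$. There are at most $t$ internal nodes, and $\sum_vd_v\le2t$.

For $v$ linear and $0\le i\le j\le d_v$, let $\beta_v(i,j]$ be the pattern formed by the children $i+1,\dots,j$ of $v$. Define
\[
f_v^\sigma(i)=\max\{j\in[i..d_v]:\beta_v(i,j]\pat\sigma\}.
\]
This function of $i$ is non-decreasing. We treat $\oplus$-nodes only, since $\ominus$-nodes are symmetric.

Let $\sigma=\pi[\sigma_1,\dots,\sigma_n]$ with $n\le\ell$. We identify $x\in[n]$ with the point $(x,\pi_x)$. A \emph{box} is the set, possibly empty, of the points of $\pi$ in an axis-parallel rectangle. For a box $U$, let $\sigma_U$ be the pattern formed by the blocks indexed by $U$. For a non-empty $R\subseteq U$, let $U^{<R}$ be the box of the points of $U$ lying strictly south-west of every point of $R$. Fix $v$, and write $F(U,i)=f_v^{\sigma_U}(i)$.

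\begin{lem}\label{lem:rec}
The number $F(U,i)$ is the largest of the following:
\begin{itemize}
\item $i$;
\item $f_v^{\sigma_x}\big(F(U^{<x},i)\big)$, for $x\in U$;
\item $h+1$, for each non-empty box $R\subseteq U$ such that $h=F(U^{<R},i)$ satisfies $h<d_v$ and $\beta_v(h,h+1]\pat\sigma_R$.
\end{itemize}
\end{lem}

\begin{proof}
Each of these numbers is at most $F(U,i)$, by concatenating occurrences. Conversely, suppose that $j=F(U,i)>i$. Take an occurrence of $\beta_v(i,j]$ in $\sigma_U$ and apply Lemma~\ref{lem:occ}(3).

If the last component lies in one block $\sigma_x$, then this block holds exactly the components $h+1,\dots,j$ for some $h$, and the earlier ones lie in $U^{<x}$. So $F(U^{<x},i)\ge h$, and the second item is at least $j$.

Otherwise, let $R$ be the smallest box containing the blocks met by the last component. The earlier components lie in $U^{<R}$, so $F(U^{<R},i)\ge j-1$. In case of equality, the third item gives $j$. If $F(U^{<R},i)\ge j$, the second item is at least $j$ for any $x\in R$.
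\end{proof}

To compute $F(U,0)$ for all boxes $U$, we must evaluate $f_v^{\sigma_x}$ at the numbers $F(U^{<x},0)$. There are up to $\ell^2$ boxes $U^{<x}$, but they give fewer distinct values. Set
\[
p=\lceil5\ell^{3/2}\rceil .
\]

\begin{lem}\label{lem:few}
For fixed $x$, the numbers $F(U^{<x},0)$, for $U$ a box containing $x$, take at most $p$ values.
\end{lem}

\begin{proof}
Each $U^{<x}$ has the form $V_{a,b}=\{y:a\le y<x,\ b\le\pi_y<\pi_x\}$. For each value $j$, choose $(a,b)$ with $F(V_{a,b},0)=j$, and choose an occurrence of $\beta_v(0,j]$ in $\sigma_{V_{a,b}}$. Let $h\le j$ be maximal such that its first $h$ components are spread. Put $H=\lceil2\sqrt\ell\,\rceil$.

Suppose that $h<H$. Either $j=h$, or component $h+1$ lies in a single block $\sigma_y$. In the latter case
\[
j=F\big(V_{y+1,\pi_y+1},\,f_v^{\sigma_y}(h)\big).
\]
Indeed, the chosen occurrence and monotonicity give $\le$, while concatenation and the maximality of $j$ give $\ge$. There are fewer than $\ell$ choices for $y$, so this case accounts for at most $H\ell$ values.

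Suppose that $h\ge H$. The first $H$ components span pairwise disjoint ranges of rows of $\pi$. So at least $H/2$ of them span at most $2\ell/H$ rows. Let component $i$ be one of these, and let $(a',b')$ be the top right corner of the smallest rectangle containing the points of $\pi$ that it uses. As above,
\[
j=F(V_{a'+1,b'+1},\,i),
\]
so the triple $(i,a',b')$ determines $j$. Since $1\le b'-\pi_{a'}+1\le2\ell/H$, there are at most $H\cdot\ell\cdot2\ell/H=2\ell^2$ such triples. Each value $j$ uses at least $H/2$ of them, so this case accounts for at most $4\ell^2/H$ values.

The total is at most $H\ell+4\ell^2/H\le5\ell^{3/2}$.
\end{proof}

\subsection{States, and an equation for each of them}

Set
\[
m=\Big\lfloor\frac{\log t}{4\log(4\ell)}\Big\rfloor .
\]
If $m<p$, then $\lambda$ is bounded below by a positive absolute constant, and Proposition~\ref{prop:four} proves Theorem~\ref{thm:main}(a). So we assume that $m\ge p$.

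A node $v$ is \emph{big} if $|\beta_v|>m$. A \emph{small block} is a normalized block of size at most $m$ of an element of $\Bs$. Let $\Gamma$ consist of the small blocks and all the patterns $\beta_v$. The \emph{core} of $\sigma$ is $\{\gamma\in\Gamma:\gamma\pat\sigma\}$. A set $K\subseteq\Gamma$ is \emph{closed} if $\beta_v\in K$ implies $\beta_{v'}\in K$ for all children $v'$ of $v$. Every core is closed.

Given a closed set $K$, a linear node $v$ is \emph{idle} in each of the following cases:
\begin{itemize}
\item $\beta_v\in K$;
\item $v$ is not big;
\item $v$ has a child $v'$ with $\beta_{v'}\notin K$ and $|\beta_v|-|\beta_{v'}|\le m$.
\end{itemize}
The other linear nodes are \emph{active}. Let $\sigma$ have core $K$. In the first case $f_v^\sigma$ is constant, equal to $d_v$. In the other two, every non-empty $\beta_v(i,j]$ contained in $\sigma$ is a small block. So for idle $v$ we can compute from $K$ a function $f_v^K$ that equals $f_v^\sigma$ whenever $\sigma$ has core $K$.

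\begin{defi}\label{def:state}
A \emph{state} $q$ consists of a closed set $K$ and, for each linear node $v$, a non-decreasing function $\varphi_v:I_v\to[0..d_v]$ with $I_v\subseteq[0..d_v]$ and $\varphi_v(i)\ge i$, such that:
\begin{enumerate}
\item $|I_v|\le p$;
\item if $\beta_v\notin K$, then $\varphi_v(i)<d_v$ for some $i\in I_v$;
\item if $v$ is idle, then $\varphi_v$ agrees with $f_v^K$ on $I_v$.
\end{enumerate}
The set $\D_q$ consists of the $\sigma\in\wc$ with core $K$ such that $f_v^\sigma$ agrees with $\varphi_v$ on $I_v$ for all $v$.
\end{defi}

The condition $f_v^\sigma(i)=j$ says that $\sigma$ contains $\beta_v(i,j]$ and, if $j<d_v$, avoids $\beta_v(i,j+1]$. So $\D_q$ is a restriction defined by normalized blocks. Condition (2) requires one of the recorded values to certify the avoidance of $\beta_v$. This is what prevents the sets $I_v$ from growing.

The following deterministic procedure decides whether $\sigma=\pi[\sigma_1,\dots,\sigma_n]$ is in $\D_q$, where $\pi$ is a root and the $\sigma_x$ are in $\wc$. It accesses the $\sigma_x$ only by asking them questions.

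\medskip
\noindent\textbf{Procedure} \textsc{Test}$(q,\pi)$.
\begin{enumerate}
\item[1.] Ask each $\sigma_x$ for its core. Deduce from Lemma~\ref{lem:occ}(1) which small blocks $\sigma$ contains. Reject if this disagrees with $K$.
\item[2.] Visit the nodes $v$, children first, and find the set $\mathcal{U}_v$ of boxes $U$ such that $\beta_v\pat\sigma_U$. For a leaf, these are the non-empty boxes. For an internal node there are three cases.
\begin{enumerate}
\item[(i)] \emph{$v$ is prime}, with label $\tau$ and children $v_1,\dots,v_d$. By Lemma~\ref{lem:occ}(2), $U\in\mathcal{U}_v$ if and only if $\beta_v$ is in the core of some $\sigma_x$ with $x\in U$, or $U$ contains boxes $U_j\in\mathcal{U}_{v_j}$ that occupy disjoint ranges of rows and of columns and are arranged as $\tau$. Reject unless ``$[n]\in\mathcal{U}_v$'' agrees with ``$\beta_v\in K$''.
\item[(ii)] \emph{$v$ is linear and $\beta_v\in K$.} Compute $F(U,0)$ for every box $U$ by Lemma~\ref{lem:rec}, asking for the required values of the $f_v^{\sigma_x}$. Put $\mathcal{U}_v=\{U:F(U,0)=d_v\}$. Reject unless $[n]\in\mathcal{U}_v$.
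\item[(iii)] \emph{$v$ is linear and $\beta_v\notin K$.} For each $i\in I_v$, compute $F([n],i)$ by Lemma~\ref{lem:rec}, and reject unless it equals $\varphi_v(i)$. Put $\mathcal{U}_v=\emptyset$.
\end{enumerate}
\item[3.] Accept.
\end{enumerate}

\begin{prop}\label{prop:test}
The procedure accepts if and only if $\sigma\in\D_q$. When it accepts, the answers given by each $\sigma_x$ form a state.
\end{prop}

\begin{proof}
If there is no rejection in case (iii), then $\sigma$ avoids $\beta_v$ by condition (2), so $\mathcal{U}_v=\emptyset$ is correct. If there is none in case (ii), then $f_v^\sigma$ and $\varphi_v$ are both constant, equal to $d_v$. Hence the procedure checks exactly the conditions that define $\D_q$.

The answers of $\sigma_x$ are its core and true values of the functions $f_v^{\sigma_x}$. So only conditions (1) and (2) need a proof.

In case (ii), $\sigma_x$ is asked for at most $p$ distinct values, by Lemma~\ref{lem:few}. One of them is $f_v^{\sigma_x}(0)$, which comes from $U=\{x\}$. It is less than $d_v$ if $\sigma_x$ avoids $\beta_v$.

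In case (iii), the recursion only meets the boxes $[n]$ and $[n]^{<R}$. If such a box $U$ contains $x$, then $U^{<x}=[n]^{<x}$. So each $i\in I_v$ causes exactly one question to $\sigma_x$, namely at $F([n]^{<x},i)$. This gives (1). The answer is at most $F([n],i)=\varphi_v(i)$, so condition (2) for $q$ gives (2) for $\sigma_x$.
\end{proof}

We explore all sequences of answers to \textsc{Test}$(q,\pi)$. Cores are chosen among the closed sets, a repeated question gets the same answer, and the answers at nodes that are idle for the core of $\sigma_x$ are forced. Let $\mathcal{T}(q,\pi)$ consist of the tuples $(q_1,\dots,q_n)$ of answers that lead to acceptance and in which every $q_x$ is a state.

As the procedure is deterministic, the tuples of permutations that produce such a run are exactly those in $\D_{q_1}\times\dots\times\D_{q_n}$, and distinct runs give disjoint products. So Proposition~\ref{prop:test} gives (S1). For (S2), take the states with $K\cap\Bs=\emptyset$ and $I_v=\{0\}$ for all $v$.

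The \emph{signature} of a state consists of $K$ and the functions $\varphi_v$ at active nodes. By condition (3), it determines $\D_q$. Our algorithm starts from the states of (S2) and computes the sets $\mathcal{T}(q,\pi)$ for every state that appears, \emph{keeping only one state for each signature}.

\subsection{Size of the output and running time}

We use the inequality $\sum_{j\le a}\binom Nj\le(eN/a)^a$, valid for $0<a\le N$.

\begin{lem}\label{lem:count}
There are at most $2^{\sqrt t}(em)^{t/m}$ closed sets. Each of them has at most $3t/m$ active nodes, and occurs in at most $(4m/p)^{6pt/m}$ signatures.
\end{lem}

\begin{proof}
A small block belongs to $\wc$, so it is built from $1$ by substitutions into roots. It is therefore encoded by a plane tree with fewer than $2m$ vertices, in which each non-root vertex carries its vertical rank among its at most $\ell$ siblings (itself included). Hence there are at most $(4\ell)^{2m}\le\sqrt t$ small blocks.

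Given a closed set $K$, let $Z$ be the set of big nodes $v$ such that $\beta_v\notin K$ but $\beta_{v'}\in K$ for all big children $v'$. Since $K$ is closed, the nodes of $Z$ represent disjoint intervals, so $|Z|\le t/m$. For big $v$, we have $\beta_v\notin K$ exactly when the subtree of $v$ meets $Z$. So $K$ is determined by $Z$ and by its small blocks, which gives the first bound.

An active node outside $Z$ has a big child whose pattern is not in $K$, and its other children have total size more than $m$. So either it has two big children, or its non-big children have total size more than $m$. The nodes of the first kind are no more numerous than the big nodes without big children, of which there are at most $t/m$. There are also at most $t/m$ nodes of the second kind, because the non-big children of big nodes represent disjoint intervals.

Finally, $i\mapsto i+\varphi_v(i)$ is increasing. So $\varphi_v$ is determined by the two sets $I_v\subseteq[0..d_v]$ and $\{i+\varphi_v(i):i\in I_v\}\subseteq[0..2d_v]$. Over all active nodes, we choose at most $6pt/m$ elements among at most $\sum_v(3d_v+2)\le8t$. This gives the last bound, as $8e/6<4$.
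\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and of the upper bounds in Theorem~\ref{thm:fixed}]
Let $M$ be the number of signatures. The function $y\mapsto y\log(e/y)$ increases on $(0,1]$, and $p/m=\Theta(\lambda)$. So Lemma~\ref{lem:count} gives
\[
\log M\le\sqrt t+\frac tm\log(em)+\frac{6pt}m\log\frac{4m}p=O\big(t\lambda\log(2/\lambda)\big).
\]
We use this construction when its bound is smaller than that of Proposition~\ref{prop:four}, and that proposition otherwise.

Now fix $\ell$. Then $m=\Theta(\log t)$ and $M=2^{O(T)}$. There are $O(1)$ roots and boxes, and one run of \textsc{Test} takes time polynomial in $t$. In any run, each $\sigma_x$ gives its core and at most $\ell^2$ values per node, and only the values at its active nodes are not forced. Since $d+1\le m\,e^{(d+1)/m}$, the product of the numbers $d_v+1$ over the active nodes is at most $(em)^{3t/m}=2^{O(T)}$. So there are $2^{O(T)}$ runs for each state. In the same way, the states of (S2) can be listed in time $2^{O(T)}$. The total time, and hence the size of the output, is $2^{O(T)}$. By Lemma~\ref{lem:bezout}, the degree of the generating function is $2^{2^{O(T)}}$.
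\end{proof}

\section{Lower bounds for substitution specifications}\label{sec:lower}

This section proves parts (b) and (c) of Theorem~\ref{thm:main}. We build a permutation of size $O(q^2)$ whose inflations can test $q^3$ patterns on a central block. This mirrors the exponent $3/2$ of Lemma~\ref{lem:few}.

\subsection{An exchange argument}

Let $\Pi$ be a permutation with a distinguished entry, its \emph{center}. Assume that the entry just before the center is lower than it, and that the entry just after is higher. A \emph{context} $K$ is a choice of blocks for all the other entries. We write $K[\sigma]$ for the substitution in which the center receives $\sigma$.

\begin{lem}\label{lem:fool}
Let $(K_Y,\sigma_Y)_{Y\in\mathcal{Y}}$ be a family of contexts and $\ominus$-decomposable permutations. Suppose that $K_Y[\sigma_Y]\in\C$ for all $Y$, and that for $Y\ne Y'$ at least one of $K_Y[\sigma_{Y'}]$ and $K_{Y'}[\sigma_Y]$ is not in $\C$. Then every substitution specification of $\C$ has at least $|\mathcal{Y}|$ equations.
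\end{lem}

\begin{proof}
Let $I$ be the interval of $K_Y[\sigma_Y]$ formed by $\sigma_Y$. Suppose that an interval $J$ \emph{overlaps} $I$, meaning that $I\setminus J$, $I\cap J$ and $J\setminus I$ are all non-empty. These three sets are then intervals in monotone position. They are not in increasing position, because $\sigma_Y$ is $\oplus$-indecomposable. They are not in decreasing position, by the assumption on the neighbors of the center. So no interval overlaps $I$.

Consider the derivation of $K_Y[\sigma_Y]$ from $\C$, and its lowest step whose result contains $I$. There, $I$ is a union of at least two blocks. Since the permutation $\pi$ used at that step is $12$, $21$ or simple, $I$ is the union of all the blocks. So $\sigma_Y$ is derived from some set $\D(Y)$ of the system, and $K_Y[\sigma]\in\C$ for every $\sigma\in\D(Y)$. The hypothesis now forces the sets $\D(Y)$ to be distinct.
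\end{proof}

\subsection{The skeleton}

Let $q\ge2$ and $\varepsilon=1/(100q^2)$. For $a,b,h\in[q]$, put
\[
\bar a=q+1-a,\qquad\varepsilon_{ab}=((b-1)q+a)\,\varepsilon,\qquad\langle h,a\rangle=(2h-1)q+a+\tfrac14 .
\]
In the first quadrant we place \emph{sockets} $s$, \emph{upper points} $u$ and \emph{lower points} $d$, as follows, for $a,b\in[q]$ and $2\le j\le2q-1$:
\begin{gather*}
s_{ab}=(1-2\varepsilon_{ab},\ q+b+3\varepsilon_{ab}),\\
u^1_{ab}=s_{ab}+(\varepsilon,2\varepsilon),\qquad d^1_{ab}=(q+a+\varepsilon_{ab},\ q+b+3\varepsilon_{ab}+\varepsilon),\\
u^j_b=\big((j-1)q+b+\tfrac12,\ jq+b\big),\qquad d^j_a=\big(jq+a,\ (j-1)q+a+\tfrac12\big).
\end{gather*}
The superscript is the \emph{stage} of the point. In the third quadrant we place the images of all these points under the \emph{mirror} $(x,y)\mapsto(-y,-x)$, which preserves the relation ``north-west of''. We add the origin, which is the center, and the \emph{markers}
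\[
\big(-\langle\bar h,\bar b\rangle,\ \langle h,b\rangle\big)\quad\text{and}\quad\big(\langle h,a\rangle,\ -\langle\bar h,\bar a\rangle\big),
\]
called north-west of index $(h,b)$ and south-east of index $(h,a)$.

No two points share a coordinate, so they form a permutation $\Pi$, of size at most $16q^2$. The horizontal neighbors of the center are the mirror image of $s_{11}$ and the socket $s_{qq}$, so Lemma~\ref{lem:fool} applies.

A \emph{link} is a pair of an upper and a lower point of the first quadrant, whose stages have the same parity, and such that the upper point is north-west of the lower one. A \emph{chain} is a sequence of links, each lying north-east of the previous one.

\begin{lem}\label{lem:skeleton}\leavevmode
\begin{enumerate}
\item The sockets form a decreasing sequence. The only point of $\Pi$ that is north-east of a given mirrored socket and south-west of a given socket is the center.
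\item There is a chain of links of stages $1,\dots,2h-1$ lying north-east of $s_{ab}$ and south-west of $(\langle h,a\rangle,\langle h,b\rangle)$.
\item Every chain of at least $2h-1$ links lying north-east of $s_{ab}$ has a point of abscissa at least $(2h-1)q+a$ and a point of ordinate at least $(2h-1)q+b$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\varepsilon_{ab}$ increases, $s_{ab}$ moves up and to the left. The points of the first quadrant to the left of $s_{ab}$ are the $s_{a'b'}$ and $u^1_{a'b'}$ with $\varepsilon_{a'b'}>\varepsilon_{ab}$, and they are above $s_{ab}$. The third quadrant is symmetric. Every marker has a coordinate of absolute value more than $3q$. This proves (1).

If $j'\ge j+2$, all points of stage $j'$ are north-east of all points of stage $j$. So the two points of a link have the same stage $j$. Its upper point has abscissa less than $jq+1$, and its lower point has abscissa at least $jq+1$. Hence stages increase strictly along a chain.

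Say that the links $(u^1_{ab},d^1_{ab})$ and $(u^j_b,d^j_a)$ have \emph{type} $(a,b)$. The only upper point of stage $1$ north-east of $s_{ab}$ is $u^1_{ab}$, and the only point with an ordinate between theirs is $d^1_{ab}$. So the only link of stage $1$ north-east of $s_{ab}$ has type $(a,b)$. Next, the link of stage $j+1$ and type $(a',b')$ is north-east of the link of stage $j$ and type $(a,b)$ if and only if $a'\ge b$ and $b'\ge a$.

For (2), take the types $(a,b),(b,a),\dots,(a,b)$. For (3), the claim is clear if the last stage is at least $2h$. Otherwise the stages are exactly $1,\dots,2h-1$, and the last type is at least $(a,b)$ in each coordinate.
\end{proof}

\subsection{The excluded patterns and the contexts}

The proportion of permutations of size $12q$ contained in $\Pi$ is at most $(16q^2)^{12q}/((12q)!)^2\le(e^2/9)^{12q}$, which tends to $0$. By Theorem~\ref{thm:known}(2), for $q$ large there are six distinct simple permutations $\omega,\mu_0,\mu_1,\nu_0,\nu_1,\tau$ of size $12q$ that $\Pi$ avoids. We assume from now on that $q$ is this large.

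A \emph{gate} is a permutation $\tau[\xi,1,\dots,1]$, where $\xi$ is a direct sum of $\lceil\log t/\log q!\rceil$ permutations of size $q$. There are at least $t$ gates. They all have the same size $w$, and
\[
\log t/\log q\ \le\ w=O(q+\log t/\log q).
\]
The \emph{labels} are the gates and $\omega,\mu_0,\mu_1,\nu_0,\nu_1$. No label contains another one, since the only simple pattern of size $12q$ of a gate is $\tau$. Put $A_j=\mu_{j\bmod2}\ominus\nu_{j\bmod2}$.

Take positive integers $k,G,n,r$ with $2\le r\le n$, $Gr\le q^3$ and $k(G+2)\le t$. Choose distinct gates $\alpha_{c,g}$ for $c\in[k]$ and $0\le g\le G+1$. Define
\begin{align*}
W_c&=\alpha_{c,0}\oplus\iota_n\oplus\alpha_{c,1}\oplus\iota_n\oplus\dots\oplus\iota_n\oplus\alpha_{c,G+1},\\
\beta_c&=\omega\ominus\big(A_{2q-1}\oplus\dots\oplus A_1\oplus W_c\oplus A_1\oplus\dots\oplus A_{2q-1}\big)\ominus\omega .
\end{align*}
Then $|\beta_c|=(G+1)n+(G+2)w+O(q^2)$.

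Let $\mathcal{Y}$ be the set of functions $Y:[k]\times[G]\times[r]\to[0..n-1]$ that are non-increasing in the last variable. Thus
\begin{equation}\label{eq:Y}
|\mathcal{Y}|=\binom{n+r-1}{r}^{kG}.
\end{equation}
Let $\sigma_Y$ be the skew sum, over all $(c,g,i)$, of the permutations $\iota_i\oplus\alpha_{c,g}\oplus\iota_{Y(c,g,i)}$.

We now define the context $K_Y$. Order the triples $\theta=(h,a,b)\in[q]^3$ lexicographically. To each $\theta$ we assign a pair $(g,i)\in[G]\times[r]$, and we factor
\[
W_c=P_{c,\theta}\oplus X_{c,\theta}\oplus S_{c,\theta},\qquad\text{where }X_{c,\theta}=\iota_i\oplus\alpha_{c,g}\oplus\iota_{Y(c,g,i)+1}.
\]
The size of $P_{c,\theta}$ depends only on $(g,i)$. Since $Gr\le q^3$, we can choose the assignment so that every pair is used and $|P_{c,\theta}|$ is non-increasing in $\theta$. The blocks of $K_Y$ are the following.
\begin{itemize}
\item Each marker receives $\omega$.
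\item Each upper (resp.\ lower) point of stage $j$, and its mirror image, receive $\mu_{j\bmod2}$ (resp.\ $\nu_{j\bmod2}$).
\item The socket $s_{ab}$ receives the skew sum, over $c$ and $h$, of $S_{c,(h,a,b)}\oplus A_1\oplus\dots\oplus A_{2q-2h}$.
\item The mirror image of $s_{\bar a\bar b}$ receives the skew sum, over $c$ and $h$, of $A_{2q-2\bar h}\oplus\dots\oplus A_1\oplus P_{c,(h,a,b)}$.
\end{itemize}

\begin{prop}\label{prop:select}
The permutation $K_Y[\sigma_{Y'}]$ avoids $\beta_1,\dots,\beta_k$ if and only if $Y'\le Y$ pointwise. Its simple patterns have size at most $16q^2$, and the alternations it contains have size $O(q^2+w)$.
\end{prop}

\begin{proof}
All the blocks are built from labels and single points by $\oplus$ and $\ominus$. So Lemma~\ref{lem:occ}(2) gives the bound on simple patterns. It also shows that the only occurrences of labels are the copies that we have placed.

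The pattern $X_{c,\theta}$ is $\ominus$-indecomposable, so it can occur in $\sigma_{Y'}$ only inside one summand. This happens exactly when $Y(c,g,i)<Y'(c,g,i')$ for some $i'\ge i$, that is, when $Y(c,g,i)<Y'(c,g,i)$. For the first assertion, it is therefore enough to prove that $K_Y[\sigma_{Y'}]$ contains $\beta_c$ if and only if $\sigma_{Y'}$ contains some $X_{c,\theta}$.

Suppose that $\sigma_{Y'}$ contains $X_{c,\theta}$, with $\theta=(h,a,b)$. Add to this occurrence the summand of index $(c,h)$ in $s_{ab}$, and the chain of Lemma~\ref{lem:skeleton}(2). Together they provide $S_{c,\theta}\oplus A_1\oplus\dots\oplus A_{2q-1}$. Do the same in the third quadrant, with the mirror image of the chain for $(\bar h,\bar a,\bar b)$. With the north-west marker of index $(h,b)$ and the south-east marker of index $(h,a)$, we obtain $\beta_c$.

Conversely, consider an occurrence of $\beta_c$. Its gate $\alpha_{c,G+1}$ lies in a socket, at the end of a copy of $S_{c,\theta}$ for some $\theta=(h,a,b)$. Its gate $\alpha_{c,0}$ lies in a mirrored socket, at the start of a copy of $P_{c,\theta'}$ for some $\theta'=(h',a',b')$.

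Every point north-east of $\alpha_{c,G+1}$ lies either in the same summand or in a block north-east of $s_{ab}$. The latter blocks are upper or lower points, and they form no inversion with the socket. So each of the $2q-1$ components $A_j$ following $W_c$ is either inside that summand or is a link. The summand holds at most $2q-2h$ of them. We thus have a chain of at least $2h-1$ links north-east of $s_{ab}$.

The two copies of $\omega$ are a south-east marker, say of index $(h_1,a_1)$, and a north-west marker, say of index $(h_2,b_2)$. Lemma~\ref{lem:skeleton}(3) gives $(h_1,a_1)\ge(h,a)$ and $(h_2,b_2)\ge(h,b)$ in the lexicographic order. The same argument in the third quadrant gives $(\bar h_1,\bar a_1)\ge(\bar h',\bar a')$ and $(\bar h_2,\bar b_2)\ge(\bar h',\bar b')$. Hence $(h,a)\le(h',a')$ and $(h,b)\le(h',b')$. It follows that $\theta\le\theta'$, and so $|P_{c,\theta'}|\le|P_{c,\theta}|$.

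By Lemma~\ref{lem:skeleton}(1), the occurrence of $W_c$ lies in $P_{c,\theta'}\oplus\sigma_{Y'}\oplus S_{c,\theta}$. At most $|P_{c,\theta}|$ of its entries come before $\sigma_{Y'}$, and at most $|S_{c,\theta}|$ come after. So $\sigma_{Y'}$ contains $X_{c,\theta}$.

It remains to bound the alternations. Consider one in a substitution with $N$ blocks, and a line separating its two halves. At most one block is cut by this line, and the entries in that block form an alternation. Any other block holds at most one entry, since two entries of the same half are separated by an entry of the other half. So a substitution increases the maximal size of an alternation by less than $N$. A sum or skew sum of any length increases it by at most $2$, as one sees by grouping the summands on each side of the line. Labels have size at most $w$, and the bound follows.
\end{proof}

By Lemma~\ref{lem:fool}, any class that avoids the $\beta_c$ and contains all the $K_Y[\sigma_Y]$ needs at least $|\mathcal{Y}|$ equations. It remains to exclude large simple permutations at a small cost.

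\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take $q=\lfloor t^{1/3}\rfloor-c_0$ for a large constant $c_0$, and set $k=1$, $G=q$ and $n=r=q^2$. Then $w=O(q)$ and $|\beta_1|=q^3+O(q^2)$. Let $L=O(q^2)$ be an even integer exceeding both bounds of Proposition~\ref{prop:select}.

By two applications of the Erd\H os--Szekeres theorem, every large enough alternation contains one of eight fixed alternations of size $L$ with monotone halves. Every large enough oscillation contains one of the at most four oscillations of size $L$. Let $\C$ be the class that avoids these patterns and $\beta_1$. It has finitely many simple permutations by Theorem~\ref{thm:known}(4), and it contains every $K_Y[\sigma_Y]$. Its basis has total size at most $q^3+O(q^2)\le t$, for $c_0$ large enough. By~\eqref{eq:Y},
\[
|\mathcal{Y}|=\binom{2q^2-1}{q^2}^{q}=4^{q^3-O(q\log q)}=4^{t-O(t^{2/3})}.\qedhere
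\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The family $\Fam(t,\ell)$ grows with $\ell$. So we may assume that $\ell^{3/2}\log\ell\le\log t$: replacing a larger $\ell$ by the greatest one with this property changes $\lambda$ by a bounded factor. Let $q=\lfloor\sqrt\ell/4\rfloor$.

If $q$ is too small for the construction above, then $\ell$ is bounded by an absolute constant, and $t\lambda\log(2/\lambda)=\Theta(t\log\log t/\log t)$. The result then follows from Lemma~\ref{lem:bezout} and Theorem~\ref{thm:degree}, whose proof is independent of this section.

Otherwise, $q^3\le w=\Theta(\log t/\log\ell)$. Set $G=1$, $r=q^3$ and $n=2w$. Then $r/w=\Theta(\lambda)$ and $|\beta_c|=\Theta(w)$. Choose $k=\Theta(t/w)$ so that the $\beta_c$ have total size at most $t/2$. Let $\C$ avoid the $\beta_c$ and all simple permutations of sizes $\ell+1$ and $\ell+2$. The latter have total size at most $2(\ell+3)!=t^{o(1)}$, because $\ell\le(\log t)^{2/3}$. So $\C\in\Fam(t,\ell)$ by Theorem~\ref{thm:known}(3). Since $16q^2\le\ell$, the class $\C$ contains every $K_Y[\sigma_Y]$. By~\eqref{eq:Y},
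\[
\log|\mathcal{Y}|\ge kr\log(n/r)=\Omega\big(t\lambda\log(2/\lambda)\big).\qedhere
\]
\end{proof}

\section{A lower bound for all specifications}\label{sec:degree}

Together with Lemma~\ref{lem:bezout}, the next result completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:fixed}.

\begin{theo}\label{thm:degree}
For every large $t$, there is a class of separable permutations, with a basis of total size at most $t$, whose generating function has degree $2^{2^{\Omega(t\log\log t/\log t)}}$.
\end{theo}

We arrange for the generating function to involve many square roots, and we use one long pattern to make all their branch points distinct. Notation from Sections~\ref{sec:algo} and~\ref{sec:lower} is no longer in force. In a direct sum of classes, the summands are allowed to be empty. The \emph{height} of a rational function is the larger of the degrees of its numerator and denominator.

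\subsection{Many patterns with distinct generating functions}

Let $\cW$ be the class of permutations whose sequence of $\oplus$-components belongs to
\[
\{1,21,321,231\}^*\ \cup\ \{1,21,321\}^*\cdot4321\cdot\{1,21,321,231\}^* .
\]
With $A_i=1-z-z^2-iz^3$, its generating function $W$ satisfies $1+W=(1+z^4/A_1)/A_2$. Since $A_2=(1-2z)(1+z+z^2)$, it converges for $|z|<1/2$. Also $W(1/4)=\frac{173}{172}\cdot\frac{32}{21}-1<1$. The $\ominus$-indecomposable members of $\cW$ are counted by $V=W-z^2-2z^3-z^4$.

Let $\cP$ be the class of skew sums of members of $\cW$. Its generating function is $V/(1-V)$, whose radius of convergence exceeds $1/4$.

\begin{lem}\label{lem:words}
Fix $z_0\in(0,1/4)$. To each non-empty binary word $u$ one can associate a $\oplus$-indecomposable permutation $\eta_u$ of size $O(|u|)$ containing $4213$, such that the generating function $Q_u$ of the members of $\cP$ containing $\eta_u$ has the following properties.
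\begin{enumerate}
\item $Q_u$ is rational of height $O(|u|)$.
\item For each $z\in[z_0,1/4]$, distinct words of the same length give distinct values $Q_u(z)$.
\item $Q_u$ has a pole in $(1/4,1/2)$ that is not a pole of $Q_{u'}$ for any other $u'$ of the same length.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $K$ such that $\big(\frac{1+z_0}{1+2z_0}\big)^{K}\le\frac12$. Let $\psi_0$ have the $\oplus$-components $21,321$ followed by $K$ copies of $21$. Let $\psi_1$ have the components $321,21$ followed by $K$ copies of $21$. For $u=u_1\dots u_n$, set
\[
w_u=\psi_{u_1}\oplus\dots\oplus\psi_{u_n},\qquad\eta_u=1\ominus w_u .
\]
Let $G_u$ count the members of $\cW$ that contain $w_u$. A component of a member of $\cW$ holds at most one component of $w_u$, so we can match the components of $w_u$ greedily from the left. We distinguish two phases, before and after the component $4321$. The transfer matrices for reading up to and including the first component that contains $21$, respectively $321$, are
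\[
M=\frac1{1-z}\begin{pmatrix}z^2+z^3&z^4\\0&z^2+2z^3\end{pmatrix},\qquad
M'=\begin{pmatrix}z^3/A_0&z^4/A_0\\0&z^3/A_1\end{pmatrix}.
\]
The matrices $N_0=MM'M^K$ and $N_1=M'MM^K$ have the same diagonal, say $(a,b)$. For $z\in[z_0,1/2)$ we have $0<a/b\le1/2$. Their top right entries $c_0$ and $c_1$ differ for such $z$, because
\[
(MM'-M'M)_{12}=-\frac{z^7A_2}{(1-z)A_0A_1}.
\]
According to whether $4321$ is absent, comes after the match, or is read during the match, we get
\[
G_u=\frac1{A_2}\Big(b^n+\frac{a^nz^4}{A_1}+b^{n-1}\sum_{i=1}^nc_{u_i}(a/b)^{i-1}\Big).
\]
So $G_u$ is rational of height $O(n)$. Since $a/b\le1/2$, the $2^n$ values $G_u(z)$ are distinct for every $z\in[z_0,1/2)$.

The members of $\cW$ that contain $w_u$ are $\ominus$-indecomposable, and $\eta_u\notin\cW$. So a member of $\cP$ contains $\eta_u$ exactly when one of its $\ominus$-components other than the first contains $w_u$. Therefore
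\[
Q_u=V\Big(\frac1{1-V}-\frac1{1-V+G_u}\Big),
\]
which gives (1) and (2).

The series $V-G_u$ has non-negative coefficients and is less than $1$ at $z=1/4$. It counts all the $\iota_j$ with $j\ge1$ as well as $132$, so it exceeds $1$ near $z=1/2$. Hence it equals $1$ at some $\zeta\in(1/4,1/2)$. At $\zeta$ we have $V\ne0$ and $1-V=-G_u\neq0$, while $1-V+G_{u'}=G_{u'}-G_u$ vanishes only for $u'=u$. This gives (3).
\end{proof}

\subsection{A fixed ambient class}

Let $\cX=Av(213,231)$. Its members are built from $1$ by the operations $\sigma\mapsto1\oplus\sigma$ and $\sigma\mapsto1\ominus\sigma$, and it is counted by $z/(1-2z)$. For $m\ge2$, let $\cX_m$ be the set of its $2^{m-2}$ members of size $m$ that start with their maximum. These are $\oplus$-indecomposable. We define three more classes of separable permutations:
\begin{itemize}
\item $\cR$ is the class of skew sums of members of $\cX$; it avoids $213$;
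\item $\cL=\cX\oplus\cP\oplus Av(21)$;
\item $\D$ is the closure of $\cL$ under $\ominus$ and $\sigma\mapsto1\oplus\sigma$.
\end{itemize}
The generating functions of $\cR$ and $\cL$ have radii of convergence greater than $1/4$. Denote the second one by $L$. We fix $z_0\in(0,1/4)$ with $L(z_0)+2\sqrt{z_0}<1$, and apply Lemma~\ref{lem:words} with this value.

\begin{lem}\label{lem:leaf}
Let $\sigma=x\oplus p\oplus\iota_a$, with $x\in\cX$ and $p\in\cP$ possibly empty. Let $\eta$ be $\oplus$-indecomposable and contain $4213$. Then $\xi\oplus\eta\oplus\xi'\pat\sigma$ if and only if $\xi\pat x$, $\eta\pat p$ and $\xi'\pat\iota_a$. In that case $\sigma$ determines $(x,p,a)$.
\end{lem}

\begin{proof}
An occurrence of $\eta$ must lie in $p$, since $x$ and $\iota_a$ avoid $213$. The permutations $1\oplus\eta$ and $\eta\oplus1$ are $\ominus$-indecomposable and are not in $\cW$, so they are not in $\cP$. This proves the equivalence. If $\eta\pat p$, then $p\notin\cW$, so $p$ is $\ominus$-decomposable. It is then the only $\oplus$-component of $\sigma$ that contains $4213$.
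\end{proof}

Call a permutation \emph{irreducible} if it is $\ominus$-indecomposable and does not start with its minimum. The irreducible members of $\D$ belong to $\cL$.

\begin{lem}\label{lem:sqrt}
Let $E$ be a set of irreducible permutations, each containing $4213$. Let $L_E$ count the irreducible members of $\cL$ that avoid $E$. Let $F_E$ count the members of $\D$ that avoid $E$, together with the empty permutation. Then
\[
F_E=\frac{1-L_E-\sqrt{\Delta_E}}{2z},\qquad\text{where }\Delta_E=(1-L_E)^2-4z .
\]
The equation $L_E(\rho)+2\sqrt\rho=1$ has a unique solution $\rho_E$ in $(z_0,1/4)$. It is a simple zero of $\Delta_E$, and $\Delta_E$ has no zero in $[0,\rho_E)$.
\end{lem}

\begin{proof}
As the patterns of $E$ are irreducible, the members of $\D$ avoiding $E$ form a class closed under $\ominus$ and $\sigma\mapsto1\oplus\sigma$. Its $\ominus$-indecomposable members either start with their minimum or are irreducible. Hence $F_E=1/(1-zF_E-L_E)$, which gives the formula.

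The series $L_E$ is bounded by $L$ coefficientwise, and it is non-zero because it counts $213$. So the increasing function $L_E(z)+2\sqrt z$ takes the value $1$ exactly once in $(z_0,1/4)$, with positive derivative. The last claims follow from $\Delta_E=(1-L_E-2\sqrt z)(1-L_E+2\sqrt z)$.
\end{proof}

\subsection{Classes of large degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $m$ be large and $k=2^{m-2}-1$, and write $\cX_m=\{x_0,\dots,x_k\}$. Choose distinct binary words $u(1),\dots,u(k)$ of length $m$. A binary word $u$ of length $km$ will be chosen in Step~2. Set
\[
\alpha_i=x_i\oplus\eta_{u(i)}\quad(i\in[k]),\qquad E_0=\{x\oplus4213:x\in\cX_{m+1}\}\cup\{x_0\oplus\eta_u\}.
\]
Let $\C$ be the subclass of $\D\oplus\cR$ that avoids $E_0$ and the patterns $\alpha_i\oplus\iota_m\oplus x_i$ for $i\in[k]$. Let $\C'$ be the subclass of $\C$ that also avoids $4213\oplus3412$. The class $\D\oplus\cR$ does not depend on $m$, and it has a finite basis by Theorem~\ref{thm:known}(1). So the bases of $\C$ and $\C'$ have total size $O(m2^m)$. We denote their generating functions by $C$ and $C'$.

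\medskip\noindent\textbf{Step 1: a formula for $C-C'$.}
The patterns $4213\oplus3412$ and $\alpha_i\oplus\iota_m\oplus x_i$ are irreducible. By Lemma~\ref{lem:leaf} they are not in $\cL$, and hence not in $\D$. Also $4213\notin\cR$.

Let $\delta\in\D$ and $\kappa\in\cR$. It follows that $\delta\oplus\kappa$ contains $4213\oplus3412$ if and only if $4213\pat\delta$ and $3412\pat\kappa$. In that case $\kappa\notin\cX$, so $\kappa$ is $\ominus$-decomposable. It is then the last $\oplus$-component of $\delta\oplus\kappa$, so the pair $(\delta,\kappa)$ is unique.

Let $j_i(\kappa)$ be the least $a\in[0..m]$ such that $\iota_{m-a}\oplus x_i\pat\kappa$, or $\infty$ if there is none. For $j\in\mathcal{J}=([0..m]\cup\{\infty\})^k$, put
\[
E_j=E_0\cup\{\alpha_i\oplus\iota_{j_i}:j_i<\infty\}.
\]
In $\delta\oplus\kappa$, an occurrence of a pattern of $E_0$ lies in $\delta$. An occurrence of $\alpha_i\oplus\iota_m\oplus x_i$ has $\alpha_i$ in $\delta$ and its last component in $\kappa$. So $\delta\oplus\kappa\in\C$ if and only if $\delta$ avoids $E_{j(\kappa)}$.

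Lemma~\ref{lem:sqrt} applies to each $E_j$, and we write $F_j,L_j,\Delta_j,\rho_j$ accordingly. Let $F_*$ be the series $F_E$ for $E=\{4213\}$. It is algebraic by Theorem~\ref{thm:known}(1), and it does not depend on $m$. Let $R_j$ count the $\kappa\in\cR$ that contain $3412$ and satisfy $j(\kappa)=j$. Since every pattern of $E_j$ contains $4213$, we obtain
\begin{equation}\label{eq:diff}
C-C'=\sum_{j\in\mathcal{J}}R_j\,(F_j-F_*).
\end{equation}

Let $N$ be the number of $j$ with $R_j\ne0$. For $j\in[0..m-1]^k$, let $\kappa$ be the skew sum of the permutations $\iota_{m-j_i}\oplus x_i$. It lies in $\cR$ and contains $3412$. For $b\ge1$, an occurrence of $\iota_b\oplus x_i$ in $\kappa$ lies in a single summand, which must be the $i$-th. So $j(\kappa)=j$, and therefore $N\ge m^k$.

\medskip\noindent\textbf{Step 2: making the $\rho_j$ distinct.}
Let $L_*$ count the irreducible members of $\cL$ that avoid $x\oplus4213$ for all $x\in\cX_{m+1}$. Suppose that one of them, say $x'\oplus p\oplus\iota_a$, contains $x_i\oplus\eta_v\oplus\iota_b$ for some word $v$. By Lemma~\ref{lem:leaf}, $x_i\pat x'$. By irreducibility, $x'$ does not start with its minimum, so it starts with its maximum. It has size at most $m$, since otherwise its first $m+1$ entries would form a member of $\cX_{m+1}$. Hence $x'=x_i$.

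So the permutations in question are exactly the $x_i\oplus p\oplus\iota_a$ with $\eta_v\pat p$ and $a\ge b$. These sets are disjoint for distinct $i$. With the convention $z^\infty=0$, this gives
\begin{equation}\label{eq:L}
L_j=L_*-\frac{z^m}{1-z}\Big(Q_u+\sum_{i=1}^kz^{j_i}Q_{u(i)}\Big).
\end{equation}

Let $j\neq j'$. The difference $L_j-L_{j'}$ does not depend on $u$, and it is rational of height $O(km)$. It is not zero: if $j_i\neq j'_i$, it has a pole at the point given by Lemma~\ref{lem:words}(3) for $u(i)$. So it has $O(km)$ zeros.

If $\rho_j=\rho_{j'}=\rho$, then $\rho$ is one of these zeros. Given $j$ and $\rho$, the relation $L_j(\rho)+2\sqrt\rho=1$ and~\eqref{eq:L} determine $Q_u(\rho)$, and hence determine $u$ by Lemma~\ref{lem:words}(2). Thus at most $(m+2)^{2k}\cdot O(km)$ words $u$ make two of the $\rho_j$ coincide. For large $m$ this is less than $2^{km}$. We choose $u$ so that all the $\rho_j$ are distinct.

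\medskip\noindent\textbf{Step 3: counting conjugates.}
Let $\mathbb{M}$ be the field of meromorphic functions on the disk $|z|<1/4$, seen as a subfield of $\mathbb{C}((z))$. It contains $\mathbb{Q}(z)$ and all the $R_j$, $L_j$ and $\Delta_j$.

By Lemma~\ref{lem:sqrt}, a product of the $\Delta_j$ over a non-empty set of indices has a simple zero at the smallest of the corresponding $\rho_j$. So it is not a square in $\mathbb{M}$. By Kummer theory, the $\sqrt{\Delta_j}$ are linearly independent over $\mathbb{M}$, and each choice of signs for them defines an $\mathbb{M}$-automorphism of the field they generate. Now $\sum_jR_jF_j$ differs from $-\sum_j\frac{R_j}{2z}\sqrt{\Delta_j}$ by an element of $\mathbb{M}$. It therefore has $2^N$ distinct conjugates over $\mathbb{M}$. By~\eqref{eq:diff} it belongs to $\mathbb{M}(C,C',F_*)$, so
\[
\deg C\cdot\deg C'\cdot\deg F_*\ \ge\ 2^N\ \ge\ 2^{m^k}.
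\]
Since $\deg F_*$ is a constant, one of $C$ and $C'$ has degree at least $2^{m^k/2-O(1)}$.

Given $t$, take the largest $m$ for which our bound $O(m2^m)$ on the two bases is at most $t$. Then $m=\Theta(\log t)$ and $k=\Theta(t/\log t)$, so $m^k=2^{\Omega(t\log\log t/\log t)}$.
\end{proof}

\end{document}
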